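\documentclass[onecolumn,a4paper]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\RS}{\mathcal{RS}}
\newcommand{\code}{\mathcal{C}}
\newcommand{\Ropt}{R^{\mathrm{opt}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\begin{document}

\title{Private Streaming with Partial Fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Holzbaur, Freij-Hollanti, Wachter-Zeh, and Hollanti gave a scheme that streams
a file privately from coded servers and repairs a burst of $\epsilon$ lost
blocks within a window of $N$ blocks. They showed that its rate is
asymptotically optimal when the capacity of private information retrieval (PIR)
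is known. Their scheme depends on a rank condition, which they verify for
$N=2\epsilon+1$ and special evaluation points. This paper gives a short proof of
their result. The upper bound is obtained by treating each decoding window as a
PIR scheme. For achievability, we change the query coefficients so that decoding
is a single partial fraction decomposition. The argument keeps the rate, memory,
and stripe size of the original scheme, and applies to all $N>\epsilon$ and to
Reed--Solomon storage codes with arbitrary evaluation points over any finite
field.
\end{abstract}

\section{Introduction}

In private information retrieval (PIR) \cite{CGKS}, a user downloads one of $m$
files while keeping its index secret. When $n$ servers store the files with an
MDS code of dimension $k$ and up to $t$ of them collude, the capacity is known
for $k=1$ \cite{SJ1,SJ2} and for $t=1$ \cite{BU}; see \cite{SZ} for the status
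of the general case. For Reed--Solomon storage, the star product scheme
\cite{FGHK} has rate $c/n$, where
\[
  c=n-k-t+1 .
\]

Holzbaur, Freij-Hollanti, Wachter-Zeh, and Hollanti \cite{HFWH} adapted that
scheme to streaming. A file is cut into $\ell$ stripes, the answers arrive in
blocks, and a burst of $\epsilon$ lost blocks has to be repaired within a window
of $N$ blocks. Their main result has two parts. No scheme has rate above
$(1-\epsilon/N)\Ropt$, where $\Ropt$ is the PIR capacity
\cite[Theorem~1]{HFWH}. On the other hand, a convolutional scheme of memory
$\epsilon$ attains
\begin{equation}\label{eq:rate}
  \Bigl(1-\frac{\epsilon}{N}\Bigr)\frac{\ell}{\ell+\epsilon}\cdot\frac{c}{n},
\end{equation}
which meets the bound asymptotically in the cases of known capacity
\cite[Theorem~2, Lemma~4, Corollary~1]{HFWH}.

Most of the work lies in the second part. It needs a block Toeplitz matrix to
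have full rank, a condition called the \emph{recovering property}. The appendix
of \cite{HFWH} establishes this for $N=2\epsilon+1$ and suitable roots of unity
as evaluation points. It transforms the matrix, computes intersections of
generalized Reed--Solomon codes, and shows that a sum of these intersections is
direct. We are not aware of a later simplification. The subsequent scheme of
Lieb, Napp, and Pinto \cite{LNP} concerns a different model, with a
convolutional storage code and no collusion.

We keep the architecture of \cite{HFWH} and choose different query
coefficients. Each of a number of servers applies a linear filter to its own
stream of symbols, and we regard the filter as a polynomial. The user then knows
one coordinate of every combination of stripes whose coefficient polynomial is a
multiple of that filter. If a polynomial is a multiple of $k$ filters, the whole
combination is known. We give the filters enough common roots for such
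polynomials to span everything.

This paper makes the following contributions.
\begin{itemize}
\item The upper bound is proved by summing one inequality over all windows.
\item The rate \eqref{eq:rate} is achieved by a decoder that consists of one
  partial fraction decomposition. The restrictions on the window length, the
  field, and the evaluation points disappear.
\item As a by-product, the bound is shown to be asymptotically tight for all
  parameters if larger stripes are allowed, whether or not $\Ropt$ is known.
\end{itemize}

The model and the use of convolutional star product queries are due to
\cite{HFWH}. Our proof of the bound is a local form of the periodic erasure
argument used there and in the theory of streaming codes \cite{MS}. Polynomials
with cyclically arranged roots also appear in balanced Reed--Solomon codes
\cite{HLH} and gradient coding \cite{HASH}, where they produce sparse generator
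matrices. The separate scheme for Byzantine servers in \cite[Section~V]{HFWH} is
not considered here.

Section~\ref{sec:prelim} fixes the model and recalls the star product step, and
Section~\ref{sec:block} contains the proof. The Appendix, which the proof does
not use, gives a short treatment of the original coefficients of \cite{HFWH}.

\section{Preliminaries}\label{sec:prelim}

We write $[a,b]$ for the integers from $a$ to $b$, and $[b]=[1,b]$. The
coordinate-wise product of vectors is denoted by $\star$. Fix a finite field
$\F$, distinct points $\alpha_1,\dots,\alpha_n\in\F$, and a vector $v\in\F^n$
without zero entries. The generalized Reed--Solomon code $\RS(n,k,v)$ consists
of the vectors $(v_jf(\alpha_j))_{j\in[n]}$ with $\deg f<k$. Any $k$ coordinates
of a codeword can be prescribed freely, and they determine the codeword.

\subsection{Storage and Retrieval}

Let $G$ generate the storage code $\code=\RS(n,k,v)$. File $s\in[m]$ consists of
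stripes $X^s_1,\dots,X^s_\ell\in\F^{L\times k}$, and server $j$ holds the $j$-th
column $Y^s_{\tau,j}$ of each $Y^s_\tau=X^s_\tau G$. Stripes with index outside
$[\ell]$ are zero. The scheme of Section~\ref{sec:scheme} has $L=1$, as in
\cite{HFWH}.

In a \emph{PIR scheme}, a user who wants file $i$ sends random queries that are
independent of the data. Each server returns a prescribed number of symbols,
computed from its query and its contents. The user must recover file $i$ for
every database, and the joint distribution of any $t$ queries must not depend on
$i$. The \emph{rate} is the size of a file divided by the size of the download.
We let $\Ropt$ be the supremum of the rate over all file sizes, for the given
$\code$, $t$, and $m$. We assume $c\geq1$ throughout.

\subsection{Star Product Queries}

The following lemma is the retrieval step of \cite{FGHK,HFWH}, stated for
arbitrary coefficients.

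\begin{lemma}\label{lem:star}
Let $L=1$ and $\gamma\le n$, and let $g_j(x)=\sum_{z=0}^{\epsilon}g_{j,z}x^z$,
$j\in[\gamma]$, be polynomials over $\F$. There are queries, private against any
$t$ servers, such that for every $\tau$ a block of $\lceil\gamma/c\rceil n$
answer symbols, computed from stripes $\tau-\epsilon,\dots,\tau$, reveals
\begin{equation}\label{eq:y}
  y_{\tau,j}=\sum_{z=0}^{\epsilon}g_{j,z}\,Y^i_{\tau-\epsilon+z,\,j},
  \qquad j\in[\gamma].
\end{equation}
\end{lemma}

\begin{IEEEproof}
Split $[\gamma]$ into $\lceil\gamma/c\rceil$ sets of size at most $c$, and treat
each set $J$ as follows, with independent randomness. For $s\in[m]$ and
$z\in[0,\epsilon]$, draw independent uniform codewords
$D^{s,z}\in\RS(n,t,\mathbf 1)$. Send server $j$ the symbols
\[
  q_j^{s,z}=
  \begin{cases}
    D_j^{s,z}+g_{j,z}, & \text{if } s=i \text{ and } j\in J,\\
    D_j^{s,z}, & \text{otherwise.}
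  \end{cases}
\]
Any $t$ servers see independent uniform symbols, whatever $i$ is. In block
$\tau$, server $j$ returns $\sum_{s,z}q_j^{s,z}Y^s_{\tau-\epsilon+z,j}$. The
vector of answers is the codeword
$\sum_{s,z}D^{s,z}\star Y^s_{\tau-\epsilon+z}$ of $\RS(n,k+t-1,v)$, with
$y_{\tau,j}$ added in the positions $j\in J$. There are at least $n-c=k+t-1$
other positions, so the user can find this codeword and subtract it.
\end{IEEEproof}

\section{Streaming under Block Erasures}\label{sec:block}

Fix integers $0\le\epsilon<N$. The answers of a streaming scheme are grouped
into finitely many blocks $r_1,r_2,\dots$, and blocks with any other index are
empty.

\begin{definition}\label{def:window}
A PIR scheme is \emph{$(N,\epsilon)$-window decodable} if, for every integer
$\xi$, the user can recover the $N$ stripes $X^i_{\xi-N+1},\dots,X^i_\xi$ from
the queries and the $N-\epsilon$ blocks $r_{\xi-N+\epsilon+1},\dots,r_\xi$.
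\end{definition}

Thus the first $\epsilon$ blocks of any window may be lost. In the absence of
losses, stripe $\xi$ is available as soon as block $\xi$ arrives. These are the
two requirements of \cite[Definition~2]{HFWH}.\footnote{The block indices
printed in that definition are off by one. We index as in Definition~3,
Theorem~2, and the proof of Theorem~1 of \cite{HFWH}.}

\begin{theorem}\label{thm:bound}
Every $(N,\epsilon)$-window decodable scheme has rate at most
$(1-\epsilon/N)\Ropt$.
\end{theorem}

\begin{IEEEproof}
Let $b_\tau$ be the size of stripe $\tau$, with $b_\tau=0$ for
$\tau\notin[\ell]$, and let $\delta_\tau$ be the size of block $\tau$. Fix $\xi$
and set all stripes outside $[\xi-N+1,\xi]$ to zero, in every file. With the
queries unchanged, blocks $\xi-N+\epsilon+1,\dots,\xi$ form a PIR scheme for the
shorter files that remain. Hence
\[
  \sum_{\tau=\xi-N+1}^{\xi}b_\tau\;\le\;
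  \Ropt\sum_{\tau=\xi-N+\epsilon+1}^{\xi}\delta_\tau .
\]
Summing over all integers $\xi$ gives
$N\sum_\tau b_\tau\le(N-\epsilon)\Ropt\sum_\tau\delta_\tau$.
\end{IEEEproof}

\begin{remark}
The same proof applies if the files are uniform and each answer is charged its
entropy, as in the proof of \cite[Theorem~1]{HFWH}. Conditioning does not
increase entropy, so the outside stripes have a value at which the window costs
no more than before. By privacy, this cost does not depend on $i$. Use that
value in place of zero.
\end{remark}

\subsection{A Scheme with Memory $\epsilon$}\label{sec:scheme}

Let $L=1$, and let $\gamma$ be an integer with
\begin{equation}\label{eq:gamma}
  \frac{Nk}{N-\epsilon}\le\gamma\le n .
\end{equation}
This is the condition imposed in \cite{HFWH} on the number $\gamma$ of positions
retrieved per block. Below, indices in $[\gamma]$ are read cyclically.

\subsubsection{Query}

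Spread $N$ roots evenly over the points $\alpha_1,\dots,\alpha_\gamma$ by
setting
\[
  P_a=(x-\alpha_a)^{\lfloor aN/\gamma\rfloor-\lfloor (a-1)N/\gamma\rfloor},
  \qquad P=P_1P_2\cdots P_\gamma .
\]
The $P_a$ are pairwise coprime. Their exponents have period $\gamma$ in $a$ and
telescope. So $\deg P=N$, and any $\gamma-k$ cyclically consecutive $P_a$ have
total degree at least $\lfloor(\gamma-k)N/\gamma\rfloor$, which is at least
$\epsilon$ by \eqref{eq:gamma}. Let $g_j$ be any monic divisor of degree
$\epsilon$ of
\[
  P_{j+1}P_{j+2}\cdots P_{j+\gamma-k}.
\]
This product omits $P_a$ when $j\in\{a,\dots,a+k-1\}$. Therefore
\begin{equation}\label{eq:divides}
  \text{each of the $k$ polynomials } g_a,\dots,g_{a+k-1}
  \text{ divides } P/P_a .
\end{equation}
The user sends the queries of Lemma~\ref{lem:star} for $g_1,\dots,g_\gamma$, and
the servers return blocks $1,\dots,\ell+\epsilon$. For all other $\tau$, the
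symbols \eqref{eq:y} are zero.

\subsubsection{Decoding}

The next theorem is the recovering property for these queries.

\begin{theorem}\label{thm:decode}
For every integer $\xi$, the symbols $y_{\tau,j}$ with
$\tau\in[\xi-N+\epsilon+1,\xi]$ and $j\in[\gamma]$ determine the codewords
$Y^i_{\xi-N+1},\dots,Y^i_\xi$.
\end{theorem}

\begin{IEEEproof}
Let $\varphi$ be the linear map from polynomials of degree less than $N$ to
$\code$ given by $\varphi(x^u)=Y^i_{\xi-N+1+u}$. By \eqref{eq:y}, the given
symbols are exactly the coordinates
\[
  \varphi(x^ug_j)_j, \qquad 0\le u<N-\epsilon,\quad j\in[\gamma].
\]
By linearity, we know the $j$-th coordinate of $\varphi(p)$ whenever $g_j$
divides $p$. If $p$ is a multiple of $P/P_a$, then by \eqref{eq:divides} we know
$k$ coordinates of the codeword $\varphi(p)$, and hence all of it. Finally,
every $p$ of degree less than $N$ has a partial fraction decomposition
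\[
  \frac pP=\sum_{a=1}^{\gamma}\frac{h_a}{P_a},\qquad \deg h_a<\deg P_a .
\]
So $\varphi(p)=\sum_a\varphi(h_aP/P_a)$ is known. Take $p=1,x,\dots,x^{N-1}$.
\end{IEEEproof}

\subsection{Rate and Optimality}

\begin{theorem}\label{thm:main}
For every storage code $\RS(n,k,v)$, all $0\le\epsilon<N$, and every integer
$\gamma$ satisfying \eqref{eq:gamma}, the scheme above is private against $t$
colluding servers and $(N,\epsilon)$-window decodable. It has memory $\epsilon$,
uses $\ell+\epsilon$ blocks, and has rate
\[
  \frac{\ell k}{(\ell+\epsilon)\lceil\gamma/c\rceil n}.
\]
Under the conditions of \cite[Lemma~4]{HFWH}, namely $\gamma=Nk/(N-\epsilon)$
and $c\mid\gamma$, this rate equals \eqref{eq:rate}.
\end{theorem}

\begin{IEEEproof}
Lemma~\ref{lem:star} gives privacy, the memory, and the block size, and
Theorem~\ref{thm:decode} gives decodability. The file has $\ell k$ symbols.
\end{IEEEproof}

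\begin{corollary}\label{cor:optimal}
If $\Ropt\to c/n$ as $m\to\infty$, then the rate \eqref{eq:rate} and the bound
of Theorem~\ref{thm:bound} both tend to $(1-\epsilon/N)c/n$ as
$\ell,m\to\infty$. This is the case for $k=1$ and for $t=1$.
\end{corollary}

\begin{IEEEproof}
Only the last sentence needs an argument. Put $\rho=1-c/n$. The star product
scheme gives $\Ropt\ge1-\rho$ \cite{FGHK}, while
$\Ropt\le(1-\rho)/(1-\rho^m)$ for $k=1$ \cite{SJ1,SJ2} and for $t=1$ \cite{BU}.
\end{IEEEproof}

This completes the proof of the result of \cite{HFWH}. The conditions on
$\gamma$ can also be removed, at the price of larger stripes. For this we
separate the erasure coding from the retrieval, an option raised in
\cite[Remark~2]{HFWH}.

\begin{corollary}\label{cor:general}
If some PIR scheme has rate $R$, then for a suitable $L$ and every $\ell$ there
is an $(N,\epsilon)$-window decodable scheme of memory $\epsilon$ and rate
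$(1-\epsilon/N)\frac{\ell}{\ell+\epsilon}R$. In particular, \eqref{eq:rate} is
achievable for all parameters, and the supremum of all window decodable rates is
$(1-\epsilon/N)\Ropt$.
\end{corollary}

\begin{IEEEproof}
Let the given scheme retrieve files in $\F^{L_0\times k}$. By running
independent copies, we may assume $|\F|^{L_0}\ge N$. Identify $\F^{L_0}$ with an
extension field $\K$ of $\F$, so that these files lie in $\K^k$. Take stripes in
$\K^{(N-\epsilon)\times k}$. Let $B$ be a matrix with rows $B_1,\dots,B_N$ whose
$N-\epsilon$ columns generate a Reed--Solomon code of length $N$ over $\K$. For
that code, \eqref{eq:gamma} holds with $\gamma=N$. Let $g_1,\dots,g_N$ be the
resulting polynomials, and put
\[
  W^s_{\tau,a}=\sum_{z=0}^{\epsilon}g_{a,z}\,B_aX^s_{\tau-\epsilon+z}\in\K^k,
  \qquad a\in[N].
\]
Each server can compute its coordinate of
$W^s_{\tau,a}G=\sum_zg_{a,z}B_aY^s_{\tau-\epsilon+z}$. In block
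$\tau\in[\ell+\epsilon]$, run the given scheme on each of the $N$ databases
$(W^s_{\tau,a})_{s\in[m]}$, always with the same queries. This is private and
delivers all $W^i_{\tau,a}$. Theorem~\ref{thm:decode}, applied to each column of
the matrices $BX^i_\tau$, gives decodability. We have used $N(\ell+\epsilon)$
retrievals to obtain $(N-\epsilon)\ell$ vectors in $\K^k$, which gives the rate.
For the last two claims, use $R=c/n$ from \cite{FGHK} and
Theorem~\ref{thm:bound}, respectively.
\end{IEEEproof}

\subsection{Example}

\begin{example}
Let $n=5$, $k=2$, $t=1$, $N=3$, and $\epsilon=1$, so that $\gamma=c=3$. Then
$P_a=x-\alpha_a$ and $g_j=x-\alpha_{j+1}$. Omitting the file index, block $\tau$
reveals $y_{\tau,j}=Y_{\tau,j}-\alpha_{j+1}Y_{\tau-1,j}$ for $j\in[3]$. Suppose
that block $2$ is lost. The codeword
\[
  \varphi(P_2P_3)=Y_4-(\alpha_2+\alpha_3)Y_3+\alpha_2\alpha_3Y_2
\]
has first coordinate $y_{4,1}-\alpha_3y_{3,1}$ and second coordinate
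$y_{4,2}-\alpha_2y_{3,2}$, so it is known. The same holds for $\varphi(P_3P_1)$
and $\varphi(P_1P_2)$, and Lagrange interpolation yields $Y_2$, $Y_3$, and
$Y_4$. The rate is $\frac25\cdot\frac{\ell}{\ell+1}$, in agreement with
\eqref{eq:rate}.
\end{example}

\section{Conclusion}

The optimal rate for private streaming under bursts of block erasures follows
from a double count and a partial fraction decomposition. The scheme can be run
on any Reed--Solomon coded database, and the user can change $N$ and $\epsilon$
within the range \eqref{eq:gamma} by changing only the queries.

\section*{Appendix: The Original Coefficients}

The queries of \cite{HFWH} give the stripe with delay $z$ the coefficient
$\alpha_j^{zk}$. Write the stripes of a window, latest first, as polynomials
$f_1,\dots,f_N$ of degree less than $k$, and put
\[
  F_s=\sum_{z=0}^{\epsilon}x^{zk}f_{s+z},\qquad s\in[N-\epsilon].
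\]
The matrix of \cite[Definition~4]{HFWH} maps $(f_1,\dots,f_N)$ to the values
$F_s(\alpha_j)$, $j\in[\gamma]$. The recovering property says that this map is
injective. The following proposition contains both existence theorems of
\cite{HFWH}, their Theorems~4 and~5. Its proof uses the same facts about roots
of unity, but works directly with the kernel.

\begin{proposition}
Let $N=2\epsilon+1$. The map is injective in each of the following cases.
\begin{enumerate}
\item $(\epsilon+1)\gamma\ge Nk$ and $\alpha_j=\sigma^j$, where $\sigma$ has
  order $\epsilon k+\gamma$.
\item $\epsilon=1$, $\gamma=3k/2$, and $\alpha_j^\gamma=1$ for all
  $j\in[\gamma]$.
\end{enumerate}
\end{proposition}

\begin{IEEEproof}
Suppose that every $F_s$ vanishes at $\alpha_1,\dots,\alpha_\gamma$.

1) Note that $\gamma\ge k$. For $s\in[\epsilon]$ we have
\[
  x^{\gamma-k}(F_s-x^kF_{s+1})
  =x^{\gamma-k}f_s-x^{\epsilon k+\gamma}f_{s+\epsilon+1}.
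\]
So $x^{\gamma-k}f_s-f_{s+\epsilon+1}$ has $\gamma$ roots and degree less than
$\gamma$, which gives $f_{s+\epsilon+1}=x^{\gamma-k}f_s$. Comparing degrees,
each of $f_1,\dots,f_\epsilon$ has at most $\max\{2k-\gamma,0\}$ terms. Thus
$F_1$ has at most $k+\epsilon\max\{2k-\gamma,0\}\le\gamma$ terms, all of degree
less than the order of $\sigma$. The equations $F_1(\sigma^j)=0$,
$j\in[\gamma]$, form a Vandermonde system in its coefficients, as in the BCH
bound, and force $F_1=0$. Hence $f_1,\dots,f_{\epsilon+1}$ vanish, and so do the
remaining $f_{s+\epsilon+1}=x^{\gamma-k}f_s$.

2) Let $h=k/2$ and write $f_s=a_s+x^hb_s$ with $\deg a_s,\deg b_s<h$. For
$s=1,2$, the polynomial $F_s$ agrees at every $\alpha_j$ with
$(a_s+b_{s+1})+x^hb_s+x^{2h}a_{s+1}$. The latter has degree less than $\gamma$,
so it is zero. Hence $b_1=b_2=a_2=a_3=0$, and then $a_1=b_3=0$.
\end{IEEEproof}

\begin{remark}
These coefficients cannot serve for all window lengths. Take $N=5$,
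$\epsilon=3$, $k=2$, and $\gamma=5$, so that $\gamma=Nk/(N-\epsilon)$. Let
$f_1=f_5=0$ and $f_2+x^2f_3+x^4f_4=\prod_{j=1}^5(x-\alpha_j)$. Then $F_2$ is
this product and $F_1=x^2F_2$, so the map fails to be injective for every choice
of evaluation points. Theorem~\ref{thm:decode} does cover these parameters.
\end{remark}

\end{document}
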